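# Intersection numbers of semiample divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every integer point in the interior of the cone of volume polynomials is given, with no scalar factor, by semiample divisors on a smooth projective variety. For two divisors in any dimension, and for any number of divisors on a surface, we include the boundary. Thus the Khovanskii–Teissier inequalities and the Hodge index theorem have converses over the integers.

## 1. Introduction

A Cartier divisor is *semiample* if one of its positive multiples is base-point-free. The intersection numbers of semiample divisors are integers, and they satisfy homogeneous inequalities that go back to Hodge, Khovanskii, and Teissier. The known general converses to these inequalities produce a given collection of numbers only after multiplication by an uncontrolled factor. Our purpose is to remove that factor.

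We work over $\mathbb C$, and varieties are irreducible. Fix $n,d\geqslant 2$, and let $\mathscr A$ be the set of $\alpha\in\mathbb N^n$ with coordinate sum $d$. For divisors $L=(L_1,\dots,L_n)$ on a smooth projective variety of dimension $d$, write
$$e(L):=\big(L_1^{\alpha_1}\cdots L_n^{\alpha_n}\big)_{\alpha\in\mathscr A}\in\mathbb Z^{\mathscr A}.$$
We say that $e\in\mathbb Z^{\mathscr A}$ is *attained* if $e=e(L)$ for some semiample $L_1,\dots,L_n$. Let $\mathbb V\subseteq\mathbb R^{\mathscr A}$ be the closure of the set of positive multiples of attained vectors. This is the cone of *volume polynomials* of [GHMSW25, Huh26], written in normalized coefficients.

**Theorem 1.** *Let $e\in\mathbb Z^{\mathscr A}$.*

*(i) If $e$ lies in the interior of $\mathbb V$, then $e$ is attained.*

*(ii) If $n=2$, then $e=(e_0,\dots,e_d)$ is attained if and only if it is a log-concave sequence of nonnegative integers with no internal zeros.*

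*(iii) If $d=2$, then the symmetric matrix $e=(e_{ij})$ is attained if and only if it has nonnegative entries and at most one positive eigenvalue.*

*(iv) There is a positive integer $c$, depending only on $n$ and $d$, such that $ce$ is attained whenever some positive multiple of $e$ is attained.*

The closest earlier results are the following.

(1) For $n=d=2$, Huh determined the classes of irreducible surfaces in $\mathbb P^2\times\mathbb P^2$ [Huh13]. Soprunov and Soprunova obtained the same triples of numbers from lattice polygons [SS24].

(2) For $n=2$, part (ii) holds up to a multiple [Huh12, Theorem 21]. The corresponding statement for convex bodies is due to Shephard [She60].

(3) For $d=2$, part (iii) holds up to a multiple by a theorem of Huang, Huh, Michałek, Wang, and Wang [HHMWW25, Theorem 1.8]. Using K3 surfaces, they also obtain integral results under additional hypotheses on the matrix.

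(4) One cannot replace "semiample" by "base-point-free" in (ii) or (iii). By a result of Pirio and Russo, $(1,2,3,4,2,1)$ is not the class of a subvariety of $\mathbb P^5\times\mathbb P^5$ [Huh13, Section 5]. Likewise, $(1,1,1,1,1,3)$ is not the class of a surface in $(\mathbb P^1)^4$ [HHMWW25, Section 1].

Theorem 1 shows that the obstructions in (4) come from base points alone. Parts (i) and (iv) require no description of $\mathbb V$.

The main idea is that intersection numbers can be divided. If $L_1,\dots,L_n$ become divisible by $m$ on a cover of degree $m^{d-1}$, then their $m$-th roots have intersection numbers $e(L)/m$. Such a cover can exist only if $m$ divides $e(L)$. In Section 2 we prove that this condition is sufficient when $m$ has no small prime factor. In Section 3 we show that all large multiples of an interior point are attained. Sections 4 and 5 give constructions for $n=2$ and $d=2$ which include the boundary. Theorem 1 is proved in Section 6, and Section 7 describes what remains open.

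## 2. Division of intersection numbers

No positivity is assumed in this section.

**Proposition 2.** *There is a positive integer $\Delta$, depending only on $n$ and $d$, with the following property. Let $L_1,\dots,L_n$ be divisors on a smooth projective $d$-fold $Y$. Let $m\geqslant1$ divide every entry of $e(L)$, and put $\delta=\gcd(m,\Delta)$. Then there are a smooth projective $d$-fold $X$, a morphism $\pi:X\to Y$ of degree $m^{d-1}$, and divisors $L'_i$ on $X$ such that*
$$\pi^*L_i\sim\frac m\delta\,L_i'\quad\text{for all } i.$$
*In particular, $e(L')=\delta^d e(L)/m$.*

Taking roots of line bundles on covers goes back to Bloch and Gieseker [BG71] and Kawamata [Kaw81]. Kummer extensions governed by a matrix with nonzero minors were used to split ramification in [Pir13, AAIKL19]. Here we must use only $d-1$ functions. This is made possible by a special choice of the singularities of the branch divisor.

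Set $s=n+d-1$ and define $v_1,\dots,v_s\in\mathbb Z^{d-1}$ by
$$v_i=-(i,i^2,\dots,i^{d-1})\quad(1\leqslant i\leqslant n),\qquad v_{n+j}=\text{the $j$-th unit vector}.$$
All minors of the matrix $(i^j)$ are nonzero, so any $d-1$ of these vectors are linearly independent. For each subset $J=\{k_1<\dots<k_d\}$ of $\{1,\dots,s\}$, the signed maximal minors give a relation
$$\rho_1v_{k_1}+\dots+\rho_dv_{k_d}=0,\qquad \rho_j\neq0.$$
Choose positive integers $c_1,\dots,c_{d-1}$, depending on $J$, such that the numbers
$$\gamma_0:=0,\qquad \gamma_j:=c_j\rho_j\quad(0<j<d),\qquad \gamma_d:=\rho_d$$
are distinct. Let $K$ be an integer larger than all the $c_j$, and define
$$\Delta:=\prod_J\Big|\rho_d\prod_{0\leqslant i<j\leqslant d}(\gamma_i-\gamma_j)\Big|.$$
Finally, put $M_i=L_i$ for $i\leqslant n$ and $M_{n+j}=\sum_i i^jL_i$.

**Lemma 3.** *There are distinct prime divisors $D_1,\dots,D_s$ on $Y$, with $D_k\equiv M_k$ modulo $m\operatorname{Pic}(Y)$, such that*

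*(i) no point lies on $d+1$ of the $D_k$, and*

*(ii) at a point of $D_{k_1}\cap\dots\cap D_{k_d}$, where $k_1<\dots<k_d$, there are local coordinates $x_1,\dots,x_{d-1},t$ in which $D_{k_j}$ has equation $x_j$ for $j<d$, and $D_{k_d}$ has equation*
$$t^m+\sum_{j=1}^{d-1}u_jx_j^{c_j}+h.$$
*Here the $u_j$ are units and $h\in(x_1,\dots,x_{d-1})^K$.*

*Proof.* We construct the divisors in order. We require in addition that the scheme $D_I:=\bigcap_{l\in I}D_l$ be integral of codimension $|I|$ whenever $|I|\leqslant d-1$.

Suppose $D_1,\dots,D_{k-1}$ have been chosen, with defining sections $b_1,\dots,b_{k-1}$. Let $\Gamma$ be the reduced union of the curves $D_I$ with $|I|=d-1$; it is empty if $k<d$. Every point lying on $d$ of the divisors is a singular point of $\Gamma$. Let $\mathscr I$ be the ideal sheaf of $\Gamma$, and let $\Gamma'$ be the subscheme defined by $\mathscr I^K$.

The degree of $M_k$ on each curve $D_I$ is congruent modulo $m$ to an integral combination of the entries of $e(L)$. It is therefore divisible by $m$. By the exponential sequence, the map from $\operatorname{Pic}(\Gamma')$ recording the degrees on the components of $\Gamma$ is surjective with divisible kernel. Hence $M_k|_{\Gamma'}\simeq R^{\otimes m}$ for a line bundle $R$ on $\Gamma'$.

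Fix an ample divisor $G$, and put $M=M_k+mqG$ for a large integer $q$. Choose a section $\sigma$ of $R(qG)$ whose restriction to $\Gamma$ has only simple zeros, all at smooth points of $\Gamma$. By Serre vanishing, $\sigma^m$ lifts to a section $g_0$ of $M$ on $Y$. Define
$$g_1:=g_0+\sum_{I=\{k_1<\dots<k_{d-1}\}}\ \sum_{j=1}^{d-1}u_{I,j}\,b_{k_j}^{c_j}\prod_{l<k,\ l\notin I}b_l^{K}.$$
Here the $c_j$ are the exponents attached to $I\cup\{k\}$. Each $u_{I,j}$ is a section of the appropriate line bundle which is nonzero at the zeros of $\sigma$; such sections exist because $q$ is large. Let $D_k$ be the divisor of $g_1+g_2$ for a general $g_2\in H^0(Y,\mathscr I^K(M))$.

The section $g_1+g_2$ restricts to $\sigma^m$ on $\Gamma$. Thus $D_k$ avoids the singular points of $\Gamma$, which proves (i).

Consider a zero of $\sigma$ on $D_I$. Local equations $x_j$ of the $D_{k_j}$ and a local lift $t$ of $\sigma$ form a coordinate system there, and $g_0\equiv t^m$ modulo $\mathscr I^K$. A term of $g_1$ indexed by $I'\neq I$ is divisible by $b_l^K$ for some $l\in I$, so it lies in $\mathscr I^K$ locally. The terms indexed by $I$ are unit multiples of the $x_j^{c_j}$. This proves (ii).

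The linear system spanned by $g_1$ and $H^0(Y,\mathscr I^K(M))$ has finitely many base points and embeds $Y\setminus\Gamma$. By Bertini's theorems [Jou83, Théorème 6.3], $D_I\cap D_k$ is irreducible and generically reduced for $|I|\leqslant d-2$. It is a local complete intersection, so it is integral. $\square$

*Proof of Proposition 2.* By the choice of the $M_k$, there are rational functions $f_1,\dots,f_{d-1}$ on $Y$ with
$$\operatorname{div}(f_j)\equiv\sum_k (v_k)_j\,D_k\pmod m.$$
The order of $f_j$ along $D_{n+l}$ is $1$ modulo $m$ if $j=l$, and is $0$ modulo $m$ otherwise. Adjoining $m$-th roots of the $f_j$ therefore gives a field extension of degree $m^{d-1}$. Let $\pi:X\to Y$ be a smooth projective model of this extension.

Let $\nu$ be the valuation of a prime divisor of $X$, and let $y_k$ be the coefficient of that divisor in $\pi^*D_k$. Each $f_j$ is an $m$-th power on $X$, so
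$$\sum_k y_kv_k\equiv0\pmod m.$$
We claim that $\Delta y_k\equiv0\pmod m$ for every $k$.

If at most $d-1$ of the $y_k$ are nonzero, the claim follows from Cramer's rule, since every maximal minor divides $\Delta$. Otherwise exactly $d$ of them are nonzero, and the center of $\nu$ on $Y$ is a point as in Lemma 3(ii). Cramer's rule now gives
$$\rho_d\,y_{k_j}\equiv\rho_j\,y_{k_d}\pmod m.$$
Set
$$z_0=m\nu(t),\qquad z_j=c_jy_{k_j}\quad(0<j<d),\qquad z_d=y_{k_d}.$$
Then $\rho_dz_j\equiv\gamma_jy_{k_d}\pmod m$ for $0\leqslant j\leqslant d$.

Two of the $z_j$ are equal. Indeed, $\nu(h)>\min(z_1,\dots,z_{d-1})$ by the choice of $K$. So if $z_0,\dots,z_{d-1}$ are distinct, the equation of $D_{k_d}$ shows that $z_d$ is their minimum.

It follows that $(\gamma_i-\gamma_j)y_{k_d}\equiv0\pmod m$ for some $i\neq j$. Hence $\rho_d(\gamma_i-\gamma_j)y_{k_l}\equiv0\pmod m$ for all $l$, and the claim is proved.

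Thus every coefficient of $\pi^*D_i$ is divisible by $m/\delta$. Since $X$ is smooth and $L_i\equiv D_i$ modulo $m\operatorname{Pic}(Y)$, the required $L_i'$ exist. The last assertion is the projection formula. $\square$

## 3. Sums of mixed multiplicities

The main result of this section supplies the input for Proposition 2.

**Proposition 4.** *If $e$ is an integer point in the interior of $\mathbb V$, then $me$ is attained by base-point-free divisors for every sufficiently large integer $m$.*

We start from a slightly larger vector and correct it by blowing up ideals supported at points. For an $n\times d$ matrix $a=(a_{ik})$ of positive integers, consider the ideals
$$I_i=(x_1^{a_{i1}},\dots,x_d^{a_{id}})\subseteq\mathscr O_{\mathbb A^d,0}.$$
Let $\mu(a)\in\mathbb N^{\mathscr A}$ be their vector of mixed multiplicities. Identify $\alpha\in\mathscr A$ with the sequence $i_1\leqslant\dots\leqslant i_d$ in which $i$ occurs $\alpha_i$ times. Then $\mu(a)_\alpha$ is the colength of $(g_1,\dots,g_d)$, where $g_k$ is a general linear combination of the generators of $I_{i_k}$.

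Suppose we place these ideals at a point of a smooth projective $d$-fold and principalize them, with exceptional divisors $E_i$. Replacing divisors $H_i$ by $H_i-E_i$ then subtracts $\mu(a)$ from $e(H)$. See [Laz04, Section 1.6.B] for these facts.

**Lemma 5.** *The vectors $\mu(a)$ generate the group $\mathbb Z^{\mathscr A}$.*

*Proof.* Suppose that $a_{i,k+1}/a_{ik}$ is decreasing in $i$ for every $k$. We first show that
$$\mu(a)_\alpha=a_{i_11}a_{i_22}\cdots a_{i_dd}.$$
Give the variables positive weights $w_l$ with $w_l/w_{l+1}=a_{i_l,l+1}/a_{i_ll}$. The weights of the generators of $I_{i_k}$ weakly decrease up to the $k$-th generator and weakly increase after it. So the initial form of $g_k$ is a general combination of pure powers, one of which is $x_k^{a_{i_kk}}$.

These initial forms vanish simultaneously only at the origin, because the same holds for their specializations $x_k^{a_{i_kk}}$. The formula follows from the weighted Bézout theorem.

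Now take $a_{ik}=C\,2^{(n-i)k}$ with $C$ large, so that the hypothesis survives adding $1$ to any of the entries. Given $j_1\leqslant\dots\leqslant j_d$, take the mixed finite difference of $\mu$ with respect to the entries $a_{j_11},\dots,a_{j_dd}$. By the formula, this is the unit vector indexed by $(j_1,\dots,j_d)$. $\square$

**Lemma 6.** *Let $H$ be very ample on a smooth projective $d$-fold $Y$, and put $h=H^d$. Let $b,t$ be positive integers. If $r\leqslant ht^d$ and $k\geqslant b(dt+h)$, then for general points $y_1,\dots,y_r$ the map*
$$H^0(Y,kH)\longrightarrow\bigoplus_j\mathscr O_Y(kH)/\mathfrak m_{y_j}^b\mathscr O_Y(kH)$$
*is surjective.*

*Proof.* Take a finite projection $\varphi:Y\to\mathbb P^d$ of degree $h$, and a grid of $t^d$ points of $\mathbb A^d$ over which $\varphi$ is étale. Polynomials of degree at most $dbt$ interpolate all jets of order less than $b$ on the grid.

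For each point $y$ above the grid, some section of $b(h-1)H$ is nonzero at $y$ and vanishes to order $b$ at the other points of its fiber. Products of these two kinds of sections interpolate all jets of order less than $b$ at the $ht^d$ points above the grid. Surjectivity passes to subsets and to larger $k$, and it is an open condition on the points. $\square$

*Proof of Proposition 4.* Choose a finite set $\mathscr S$ of vectors $\mu(a)$ generating $\mathbb Z^{\mathscr A}$. Choose $b$ so that all the corresponding ideals contain $\mathfrak m^b$. Let $\varepsilon>0$ be so small that $3\varepsilon|\mathscr S|<(2db)^{-d}$ and that the open set
$$U=\Big\{e+\sum_{\mu\in\mathscr S}c_\mu\mu\ \Big|\ \varepsilon<c_\mu<3\varepsilon\Big\}$$
meets $\mathbb V$. Semiample classes are limits of ample classes. So there are very ample $H_1,\dots,H_n$ on a smooth projective $Y$, and $\lambda>0$, with
$$\lambda e(H)=e+\sum_\mu c_\mu\mu\in U.$$
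All entries of the interior point $e$ are positive integers, so $\lambda H_i^d\geqslant1$.

For large $m$, put $k=\lceil(\lambda m)^{1/d}\rceil$. Then
$$k^de(H)-me-\sum_\mu\lfloor mc_\mu\rfloor\mu$$
is an integer vector of size $o(m)$. It is therefore an integral combination of $\mathscr S$ with coefficients $o(m)$. Hence
$$k^de(H)-me=\sum_\mu r_\mu\mu,\qquad r_\mu\in\mathbb Z,\quad 0\leqslant r_\mu\leqslant3\varepsilon m.$$

Choose $r=\sum r_\mu$ general points of $Y$, and place the ideals defining $\mu$ at $r_\mu$ of them. This gives ideal sheaves $\mathscr J_1,\dots,\mathscr J_n$. With $t=\lfloor k/(2db)\rfloor$ and $m$ large, our choice of $\varepsilon$ gives
$$r\leqslant H_i^d\,t^d,\qquad k-1\geqslant b(dt+H_i^d).$$
Lemma 6 and Serre vanishing show that $H^j(Y,\mathscr J_i((k-j)H_i))=0$ for all $j\geqslant1$. By Castelnuovo–Mumford regularity, $\mathscr J_i(kH_i)$ is globally generated.

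On a common principalization of the $\mathscr J_i$, the divisors $kH_i-E_i$ are therefore base-point-free. Their intersection numbers are $k^de(H)-\sum r_\mu\mu=me$. $\square$

## 4. Log-concave sequences

**Proposition 7.** *Let $e_0,\dots,e_d$ be a nonzero log-concave sequence of nonnegative integers with no internal zeros. There are semiample divisors $A,B$ on a smooth projective $d$-fold with $A^{d-k}B^k=e_k$ for all $k$.*

As in [She60, Huh12], we begin with two rational simplices. We then construct a cover which clears all denominators and has exactly the right degree.

Let $c_0,\dots,c_l$ be the nonzero terms of the sequence, preceded by $h$ zeros. Write
$$\lambda_j:=c_j/c_{j-1}=u_j/w_j$$
in lowest terms, so that $\lambda_1\geqslant\dots\geqslant\lambda_l$. Put $u_0=c_0$ and $w_{l+1}=c_l$.

**Lemma 8.** *There are positive integers $m_{ij}$, for $0\leqslant i<j\leqslant l+1$, such that*
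$$\prod_j m_{ij}=u_i,\qquad\prod_i m_{ij}=w_j.$$
*If $1\leqslant i<j\leqslant l$ and $m_{ij}>1$, then $\lambda_i>\lambda_j$.*

*Proof.* For $1\leqslant j\leqslant l+1$, the integer $w_j$ divides
$$c_{j-1}=u_0\cdots u_{j-1}/(w_1\cdots w_{j-1}),$$
with equality for $j=l+1$. So we can match the prime factors of $w_1,w_2,\dots$ in turn with unused prime factors of earlier $u_i$, and none is left over. If $\lambda_i=\lambda_j$, then $u_i=u_j$ is prime to $w_j$, so $m_{ij}=1$. $\square$

*Proof of Proposition 7.* Take a $d$-dimensional torus with coordinates
$$z'_1,\dots,z'_h,\quad x_1,\dots,x_l,\quad z_1,\dots,z_{d-h-l}.$$
Let $P$ be the simplex whose vertices are $0$ and the exponents of the $x_j^{1/u_j}$ and the $z_j$. Let $Q$ be defined in the same way by the $x_j^{1/w_j}$ and the $z'_j$. They determine semiample $\mathbb Q$-divisors $A$ and $B$ on a smooth projective toric variety $Y$.

We use Shephard's formula [She60, Section 3]. Suppose two coordinate simplices have edge lengths $p_j$ and $q_j$, with $q_j/p_j$ weakly decreasing. Then the normalized mixed volume of $d-k$ copies of the first and $k$ copies of the second is $q_1\cdots q_kp_{k+1}\cdots p_d$. Zero lengths are allowed by continuity. Thus
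$$A^{d-k}B^k=e_k/N,\qquad N:=u_0u_1\cdots u_l=\prod_{i<j}m_{ij}.$$

Let $X\to Y$ be a generically finite morphism from a smooth projective variety. Along a prime divisor of $X$ with valuation $\nu$, the pullbacks of $A$ and $B$ have coefficients
$$A(\nu)=\max_j\Big\{0,-\frac{\nu(x_j)}{u_j},-\nu(z_j)\Big\},\qquad B(\nu)=\max_j\Big\{0,-\frac{\nu(x_j)}{w_j},-\nu(z'_j)\Big\}.$$
It suffices to find an extension of $\mathbb C(Y)$ of degree $N$ on which these numbers are always integers. This is trivial if $l=0$, so assume $l\geqslant1$.

Say that a function $\xi$ has *weights* $(a(\xi),b(\xi))$, a pair of positive real numbers, if for all $\nu$
$$-\nu(\xi)\leqslant a(\xi)A(\nu),\qquad-\nu(\xi)\leqslant b(\xi)B(\nu).$$
The *slope* of $\xi$ is $a(\xi)/b(\xi)$. We give $x_j$ the weights $(u_j,w_j)$, so its slope is $\lambda_j$. Set $x_0=x_{l+1}=0$, with arbitrary weights of slopes $\lambda_0>\lambda_1$ and $\lambda_{l+1}<\lambda_l$.

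Call $(i,j)\neq(0,l+1)$ a *link* if $m_{ij}>1$. For every link we have $\lambda_i>\lambda_j$. Choose $\mu_0>\dots>\mu_{l+1}$ so close to the $\lambda_i$ that
$$\lambda_j<\rho_{ij}:=(\mu_i+\mu_j)/2<\lambda_i$$
for every link. Note that $\rho_{ij}$ is strictly decreasing in each index.

We treat the links in order of increasing $j-i$. For each we adjoin a nonconstant function $y_{ij}$ whose slope is very close to $\rho_{ij}$.

Let $\xi$ be the last function $y_{ij'}$ already adjoined in row $i$, or $x_i$ if there is none. Let $\eta$ be the last function $y_{i'j}$ already adjoined in column $j$, or $x_j$ if there is none. Then $\rho_{ij}$ lies strictly between the slopes of $\eta$ and $\xi$. Choose positive integers $\sigma,\tau$ prime to $N$ such that $\sigma a(\xi)/(\tau b(\eta))$ is very close to $\rho_{ij}$. This gives
$$\tau a(\eta)<\sigma a(\xi),\qquad \sigma b(\xi)<\tau b(\eta).\tag{$*$}$$
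For general constants $\kappa,\kappa'$, define $y_{ij}$ by
$$y_{ij}^{\,m_{ij}}=\xi^\sigma+\kappa\eta^\tau+\kappa'.$$
At least one of $\xi,\eta$ is nonconstant. So the right side has a simple zero along some divisor, and the extension has degree $m_{ij}$. By $(*)$, we may give $y_{ij}$ the weights
$$a(y_{ij})=\sigma a(\xi)/m_{ij},\qquad b(y_{ij})=\tau b(\eta)/m_{ij},$$
which have the desired slope. After the last link, take any further extension of degree $m_{0,l+1}$. The total degree is $N$.

Let $\nu$ be the valuation of a prime divisor on a model of the resulting field. To show that $A(\nu)$ is an integer, we may suppose that $A(\nu)>0$ and that $-\nu(x_i)=u_iA(\nu)$ for some $1\leqslant i\leqslant l$.

Consider a link in row $i$ for which $-\nu(\xi)=a(\xi)A(\nu)$. By $(*)$, the term $\xi^\sigma$ has strictly smaller value than the other two terms of its equation. Hence $-\nu(y_{ij})=a(y_{ij})A(\nu)$. By induction, this equality holds for the last function in row $i$.

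Since $\prod_jm_{ij}=u_i$, the weight $a$ of that last function is the product of the exponents $\sigma$ used in the row. This is an integer prime to $u_i$. So two coprime multiples of $A(\nu)$ are integers, and $A(\nu)$ is an integer. The same argument in the columns shows that $B(\nu)$ is an integer. $\square$

## 5. Lorentzian matrices

**Proposition 9.** *For every $n$ there is a smooth projective surface $S$ with the following properties.*

*(i) Every integral class in the closure of the positive cone is represented by a semiample divisor.*

*(ii) Every integral lattice of signature $(1,r-1)$ with $r\leqslant n$ embeds isometrically in $\operatorname{Num}(S)$.*

Realizing many matrices on one surface with a large nef cone follows the strategy of [HHMWW25]. Here we need integral control of the lattice at every prime.

Let $\omega$ be a primitive cube root of unity. Put $E=\mathbb C/\mathbb Z[\omega]$ and $N=4n+4$.

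**Lemma 10.** *There is a smooth connected projective curve $C$ with morphisms $\varphi_1,\dots,\varphi_N:C\to E$ such that*
$$\deg\Big(\sum_i\gamma_i\varphi_i\Big)=\sum_ik_i|\gamma_i|^2\qquad\text{for all }\gamma_i\in\mathbb Z[\omega],$$
*where half of the $k_i$ are equal to some integer $k>1$ and the other half are equal to $k-1$.*

*Proof.* We use a residual intersection, as in [Hir68]. Let $H$ be the product polarization of $E^N$. Blow up a disjoint union $C_0$ of translates of the first $N/2$ coordinate axes, and let $Z$ be the exceptional divisor. For large $t$, the divisor $tH-Z$ is very ample. Let $C$ be the intersection of $N-1$ general members of its linear system.

The pushforward of $C$ to $E^N$ has numerical class $(tH)^{N-1}-[C_0]$. The class $(tH)^{N-1}$ is $k=t^{N-1}(N-1)!$ times the sum of the coordinate axes. Take the $\varphi_i$ to be the coordinate projections. $\square$

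Let $\Lambda$ be the even lattice $\mathbb Z[\omega]^N$ with $\gamma\cdot\gamma=2\sum k_i|\gamma_i|^2$. It is the orthogonal sum of the scaled root lattices $A_2(k_i)$.

*Proof of Proposition 9.* Consider the fibration
$$\operatorname{Sym}^2E\longrightarrow E/\{\pm1\}=\mathbb P^1,\qquad\{x,y\}\longmapsto\pm(x-y).$$
Its reduced fibers are the orbits of the translation action of $E$. There are three double fibers, over the points of order two. Elsewhere the fibration is a principal $E$-bundle.

Choose a map $C\to\mathbb P^1$ of odd degree which is étale over these three points, and set
$$S=\operatorname{Sym}^2E\times_{\mathbb P^1}C.$$
This is a smooth surface with an action of $E$. Let $\widetilde C$ be the normalization of a curve in $S$ which dominates $C$. The action gives a finite surjection $q:\widetilde C\times E\to S$ over $g:\widetilde C\to C$.

*Proof of (i).* An irreducible curve in $S$ is either a reduced fiber or moves under $E$. So no curve has negative self-intersection, and the nef cone is the closure of the positive cone. A nef class of positive square is ample, by the Hodge index theorem and Nakai's criterion.

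Let $x$ be a nonzero nef class of square zero. We have
$$\operatorname{Num}(\widetilde C\times E)=\mathbb Z^2\oplus\operatorname{Hom}(\operatorname{Jac}\widetilde C,E).$$
In this lattice, a nonzero nef class of square zero is proportional to the fiber class of a map to a curve. The map is either the projection to $\widetilde C$ or has the form $(c,y)\mapsto ay-\psi(c)\in E$, where $a>0$ and $\psi:\widetilde C\to E$.

Apply this to $q^*x$ and take the norm under $q$. We find that $x$ is a positive rational multiple of the class of a base-point-free divisor. Since $\operatorname{Pic}^0(S)$ is divisible, some divisor in the class $x$ is semiample.

*Proof of (ii).* We first show that $\operatorname{Num}(S)$ contains the lattice
$$M:=\langle1\rangle\oplus\langle-1\rangle\oplus\Lambda(-1).$$
The curve of pairs $\{0,y\}$ in $\operatorname{Sym}^2E$ has self-intersection $1$ and degree $2$ over $\mathbb P^1$. Let $\theta$ be its pullback to $S$, and let $f$ be a reduced double fiber. Then $\theta^2$ is odd, $\theta\cdot f=1$, and $f^2=0$. Hence $\theta$ and $f$ span a copy of $\langle1\rangle\oplus\langle-1\rangle$.

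Let $C^\circ$ be the complement in $C$ of a disc containing the images of all double fibers. Over $C^\circ$, the principal bundle $S$ is topologically trivial. A trivialization gives a homomorphism
$$\iota:H_1(C,\mathbb Z)\otimes H_1(E,\mathbb Z)=H_1(C^\circ,\mathbb Z)\otimes H_1(E,\mathbb Z)\longrightarrow H_2(S,\mathbb Z).$$
It preserves the intersection numbers computed in $C\times E$, and its image is orthogonal to $f$.

For $\varphi:C\to E$, let $P_\varphi$ be the component of the graph of $\varphi$ in $H_1(C)\otimes H_1(E)$. This class is algebraic and additive in $\varphi$, and $P_\varphi^2=-2\deg\varphi$.

Over $C^\circ$, the map $q$ has the form $(c,y)\mapsto(g(c),y+\chi(c))$ with $\chi$ continuous. So $q^*\iota(P_\varphi)$ differs from $(g\times\mathrm{id})^*P_\varphi$ by a multiple of the fiber class, and is algebraic. By the Lefschetz theorem on $(1,1)$-classes, $\iota(P_\varphi)$ is algebraic. By Lemma 10, the classes
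$$\iota(P_\varphi)-\big(\iota(P_\varphi)\cdot\theta\big)f,\qquad\varphi=\sum\gamma_i\varphi_i,$$
form a copy of $\Lambda(-1)$ orthogonal to $\theta$ and $f$.

Now let $T$ be an integral lattice of signature $(1,r-1)$ with $r\leqslant n$, and let $(t_{ij})$ be its Gram matrix. Fix a prime $p$. At least $2n+2$ of the $k_i$ are prime to $p$. So $\Lambda(-1)\otimes\mathbb Z_p$ contains an even unimodular lattice of rank at least $2n+2$. It therefore contains an orthogonal sum of $n$ hyperbolic planes.

This sum represents every even form in at most $n$ variables. The form $(t_{ij}-t_{ii}t_{jj})$ is even, and $(t_{ii}t_{jj})$ is represented by $\langle1\rangle$. Hence $T$ is represented by $M$ over every $\mathbb Z_p$. It is also represented by $M$ over $\mathbb R$.

A lattice represented by $M$ at every place is represented by some lattice in the genus of $M$ [OMe63, 102:5]. An indefinite lattice of rank at least $3$ is alone in its genus unless, for some prime $p$, it is $p$-adically diagonalizable with entries of distinct valuations [CS99, Chapter 15, Theorem 19]. The summand $\langle1\rangle\oplus\langle-1\rangle$ excludes this for $M$. Thus $T$ embeds in $M$. $\square$

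## 6. Proof of Theorem 1

*Proof of Theorem 1.* In Proposition 2, the $L'_i$ are semiample whenever the $L_i$ are.

(i) By Proposition 4, $me$ is attained for some $m$ prime to $\Delta$. Proposition 2 applies with $\delta=1$ and shows that $e$ is attained.

(ii) The conditions are necessary by the Khovanskii–Teissier inequalities; see [Huh12, Theorem 21]. The zero sequence is attained by zero divisors, and every other sequence is covered by Proposition 7.

(iii) The conditions are necessary by the Hodge index theorem. Conversely, suppose that $e\neq0$ satisfies them. The quotient $T$ of $\mathbb Z^n$ by the kernel of $e$ is a lattice of signature $(1,r-1)$ with $r\leqslant n$.

Let $x_1,\dots,x_n\in T$ be the images of the unit vectors, and let $x$ be their sum. Then
$$x^2>0,\qquad x_i^2\geqslant0,\qquad x_i\cdot x\geqslant0.$$
Embed $T$ in $\operatorname{Num}(S)$ by Proposition 9(ii), choosing the sign so that $x$ lies in the positive cone. The $x_i$ then lie in the closure of that cone. By Proposition 9(i), they are represented by semiample divisors.

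(iv) If $me$ is attained, then $\delta^de$ is attained by Proposition 2, where $\delta$ divides $\Delta$. Pulling back to a cover of degree $(\Delta/\delta)^d$ shows that $\Delta^de$ is attained. We take $c=\Delta^d$. $\square$

## 7. Further discussion

Theorem 1 leaves one case undecided: points on the boundary of $\mathbb V$ when $n\geqslant3$ and $d\geqslant3$. There we have bounded the multiple but have not removed it.

**Conjecture 11.** *One can take $c=1$ in Theorem 1(iv).*

By Proposition 2, it would be enough to divide by the finitely many prime factors of $\Delta$. Our argument fails at these primes because the minors $\rho_j$ and the differences $\gamma_i-\gamma_j$ need not be units. Sections 4 and 5 avoid the difficulty in their cases by using explicit varieties.

The divisors in Theorem 1 are allowed to have base points. The theorem therefore does not decide which classes in a product of projective spaces are classes of subvarieties, and it makes no claim about [Huh13, Conjecture 19]. It does show that the numerical statement behind that conjecture holds for semiample divisors in every dimension. For instance, there is a smooth fivefold with two semiample divisors whose intersection numbers are $(1,2,3,4,2,1)$.
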